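\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ep}{\epsilon}
\newcommand{\vp}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\Om}{\Omega}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}
\title{Optimal Estimates for the Electric Field\\ between Plasmonic Inclusions}
\author{Claude}
\date{Autonomous unpublished manuscript}
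\maketitle

\begin{abstract}
We prove matching upper and lower bounds for the electric field between two touching or nearly touching inclusions whose permittivity $k$ lies on or near the negative real axis, away from a discrete exceptional set. The inclusions have general shape in two dimensions and are bodies of revolution in three. The bounds are uniform in the distance $\ep$ and in the loss $\delta=|\im k|$. For touching inclusions the field has order $\delta^{-2}$ in two dimensions and $\delta^{-5/2}$ in three. Without loss it has order $\ep^{-1}$ and $\ep^{-3/2}$ between consecutive resonances. We deduce that the Neumann--Poincar\'e operator of touching inclusions has absolutely continuous spectrum $[-1/2,1/2]$, and that such inclusions keep absorbing energy as the loss vanishes.
\end{abstract}

\noindent{\footnotesize Mathematics subject classification (MSC2020): Primary 35J25; Secondary 35P05, 78A48}

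\section{Introduction and statements of results}

In this paper we find the exact order of the electric field between two adjacent metallic inclusions. At optical frequencies the quasi-static potential solves the conductivity equation, with the permittivity in the role of the conductivity. The permittivity $k$ of a metal has negative real part and small imaginary part. The resulting field concentration is the basis of applications such as surface-enhanced Raman scattering. We ask how it depends on the distance $\ep$ between the inclusions and on the loss $\delta=|\im k|$ when both tend to zero.

Much is known for $0\le k\le\infty$. For fixed $0<k<\infty$ the field is bounded independently of $\ep$, by the results of Bonnetier and Vogelius \cite{BV} and of Li and Vogelius \cite{LV}. The theorem of Li and Nirenberg \cite{LN} on systems extends this to fixed complex $k\notin(-\infty,0]$. For two disks, Ammari, Kang, Lee, Lee and Lim \cite{AKLLL} obtained the optimal bound $(1-\tau+\sqrt\ep)^{-1}$, where $\tau=(k-1)^2/(k+1)^2$. They raised the questions of general shapes and of three dimensions. The optimal rates for perfect conductors were found in \cite{Yun,BLY} and those for insulators in \cite{DLY}; see the survey \cite{DY}. These works rest on coercivity, on the maximum principle, or on a series of reflections with ratio $\tau$. When $k<0$ the first two fail, and $\tau>1$.

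For negative $k$, the available information comes mostly from explicit solutions. Aubry et al.\ \cite{ALF} solved the problem for touching disks by an inversion. They observed that surface waves travel toward the contact point and are absorbed on the way, and the rate $\delta^{-2}$ for disks can be read off from their formulas. Spheres have been studied by approximate, asymptotic and numerical methods in \cite{FMP,Sch,YA}. Jung and Lim \cite{JL} determined the spectrum of the Neumann--Poincar\'e operator of touching disks. For general planar shapes, Bonnetier and Triki \cite{BT} found the asymptotics of each fixed resonance as $\ep\to0$. Those resonances tend to $k=0$ or $k=-\infty$, whereas the ones near a fixed negative $k$ have index of order $\ep^{-1/2}$. Absolute continuity of the spectrum is known for planar corners \cite{Per}. To our knowledge, sharp field estimates near a fixed negative $k$ have not been proved for spheres or for non-circular planar inclusions.

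To describe the problem, let $n=2$ or $3$ and write $X=(x',x_n)\in\RR^n$. Let $D_1^0$ and $D_2$ be bounded $C^\infty$ domains whose closures meet only at the origin and have a union with connected complement. Near the origin, $D_1^0$ lies above and $D_2$ lies below the respective graphs
$$
x_n=\frac{|x'|^2}{2r_1}+O(|x'|^3),\qquad x_n=-\frac{|x'|^2}{2r_2}+O(|x'|^3),\qquad r_1,r_2>0 .
$$
If $n=2$ we assume nothing else, and we call every function \emph{admissible}. If $n=3$ we assume that both domains are invariant under rotations about the $x_3$-axis. The problem then splits into Fourier modes in the angle $\vartheta$ of rotation. We fix an integer $m$ and call a function \emph{admissible} if it is $e^{im\vartheta}$ times a function of $(|x'|,x_3)$. Uniform applied fields correspond to $m=0,\pm1$.

For small $\ep\ge0$ put $D_1=D_1^0+\ep e_n$, $D=D_1\cup D_2$ and $\gamma=1+(k-1)\chi_D$. For an admissible entire harmonic function $H$ we look for an admissible $u\in H^1_{loc}(\RR^n)$ with
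\begin{equation}\label{main}
\begin{cases}
\na\cdot\gamma\na u=0\quad\mbox{in }\RR^n,\\
u(X)-H(X)=O(|X|^{1-n})\quad\mbox{as }|X|\to\infty .
\end{cases}
\end{equation}
Let $\Lambda_\ep$ be the set of $k\in(-\infty,0)\setminus\{-1\}$ for which \eqref{main} has a nonzero solution with $H=0$. For $\ep>0$ these are the plasmon resonances. We set
$$
h:=\delta+\sqrt\ep,\qquad r_*:=\sqrt{\frac{2r_1r_2}{r_1+r_2}},\qquad
d:=\begin{cases}\dist(k,\Lambda_\ep),&\ep>0,\\ \delta,&\ep=0,\end{cases}
$$
and
$$
\Mcal:=\begin{cases}
h^{-2},& n=2,\\[1mm]
h^{-5/2}+\ep^{-3/2}\exp\Big(-\dfrac{\pi r_*|\arg\tau|}{4\sqrt\ep}\Big),& n=3 .
\end{cases}
$$
The last term is omitted when $\ep=0$. Fix balls $\Om'\Subset\Om$, centered at the origin, with $\overline{D_1^0\cup D_2}\subset\Om'$. Throughout, $I$ is a compact interval in $(-\infty,0)\setminus\{-1\}$.

Our first result replaces the Li--Vogelius estimate for coefficients that change sign. It holds at resonances as well.

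\begin{thm}\label{first}
There are $h_0,C>0$ such that, if $\re k\in I$ and $0<h\le h_0$, every admissible solution $u\in H^1(\Om)$ of $\na\cdot\gamma\na u=0$ in $\Om$ satisfies
$$
\|\na u\|_{L^\infty(\Om')}\le C\Mcal\,\|u\|_{L^2(\Om)} .
$$
\end{thm}

The main result gives the exact order of the field produced by $H$. It excludes the set $\Lambda_0$, which is discrete by Theorem \ref{third} below.

\begin{thm}\label{second}
Suppose that $I\cap\Lambda_0=\emptyset$. There are $h_0,C_1,C_2>0$ and admissible harmonic polynomials $H_1,\dots,H_J$, all independent of $k$ and $\ep$, with the following properties. Let $\re k\in I$, $h\le h_0$ and $d>0$, and let $u$ be the solution of \eqref{main}.
\begin{itemize}
\item[\rm(i)] For at least one $H\in\{H_1,\dots,H_J\}$,
$$
C_1\frac{h\Mcal}{d}\le\|\na u\|_{L^\infty(\Om')} .
$$
\item[\rm(ii)] For every $H$,
$$
\|\na u\|_{L^\infty(\Om')}\le C_2\frac{h\Mcal}{d}\,\|\na H\|_{L^\infty(\Om)} .
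$$
\item[\rm(iii)] We have $\delta\le d\le C_2h$, and each subinterval of $I$ of length $\sqrt\ep$ contains at most $C_2$ points of $\Lambda_\ep$.
\end{itemize}
\end{thm}

In two dimensions, therefore, the field enhancement is of order
$$
\frac{1}{(\delta+\sqrt\ep)\,d}
$$
for every shape. The extreme regimes are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|cc}
 & $n=2$ & $n=3$\\ \hline
touching inclusions, $\ep=0$ & $\delta^{-2}$ & $\delta^{-5/2}$\\
no loss, between resonances, $d\approx\sqrt\ep$ & $\ep^{-1}$ & $\ep^{-3/2}$\\
at a resonance, $\re k\in\Lambda_\ep$, $\delta\le\sqrt\ep$ & $\delta^{-1}\ep^{-1/2}$ & $\delta^{-1}\ep^{-1}$
\end{tabular}
\end{center}
By (iii), the second line describes most $k\in I$. Even there the field exceeds the one between perfect conductors, which has order $\ep^{-1/2}$ for $n=2$ and $|\ep\ln\ep|^{-1}$ for $n=3$. The exponential term in $\Mcal$ comes from a circular surface wave which focuses at the center of the gap.

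The third result concerns touching inclusions. Their Neumann--Poincar\'e operator is understood as a self-adjoint operator in the energy space; see Section 2.

\begin{thm}\label{third}
Let $\ep=0$.
\begin{itemize}
\item[\rm(i)] The set $\Lambda_0\cap I$ is finite for every $I$.
\item[\rm(ii)] Let $I\cap\Lambda_0=\emptyset$, $\re k\in I$ and $0<\delta\le h_0$. The absorbed power $\delta\int_D|\na u|^2$ is at most $C\|\na H\|^2_{L^\infty(\Om)}$ for every $H$, and at least $1/C$ for some $H\in\{H_1,\dots,H_J\}$. Here $C$ is independent of $k$.
\item[\rm(iii)] The Neumann--Poincar\'e operator has absolutely continuous spectrum $[-1/2,1/2]$ and no singular continuous spectrum.
\end{itemize}
\end{thm}

The proofs start from the classical inversion which makes two spheres concentric, and from the picture of traveling waves in \cite{ALF,FMP}. We show that, for our general shapes, the surface charge is a solution of a Helmholtz equation on a sphere of radius about $\ep^{-1/2}$, up to a smaller remainder. The amplitude of this wave determines both the maximum of the field and the energy. The energy is then estimated by the spectral theorem.

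Our constants are not uniform as $k$ approaches $0$, $-1$ or $\infty$. We also leave open the case of three-dimensional inclusions without rotational symmetry.

Section 2 collects facts on layer potentials and reduces the geometry to two balls. We prove Theorem \ref{first} in Section 3, and the other two theorems in Section 4.

\section{Preliminaries}

We write $A\ls B$ if $A\le CB$, where $C$ depends only on $D_1^0,D_2,\Om',\Om,I,m$. We write $A\approx B$ if $A\ls B\ls A$. Unless stated otherwise, $\ep>0$, $\re k\in I$, and $h$ is small.

Let $\Gamma$ be the fundamental solution of $\Delta$, so that $\na\Gamma(X)=X/(\sigma_n|X|^n)$, where $\sigma_n$ is the area of the unit sphere. On a smooth closed surface the single layer potential $\Scal\vp=\Gamma*(\vp\,d\sigma)$ satisfies
\begin{equation}\label{jump}
\p_\nu\Scal\vp|_\pm=\Big(\pm\frac12+\Kcal^*\Big)\vp,\qquad
\Kcal^*\vp(X)=\int\frac{(X-Y)\cdot\nu_X}{\sigma_n|X-Y|^n}\vp(Y)\,d\sigma(Y),
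\end{equation}
where $+$ and $-$ denote the exterior and interior limits. Put $\lambda=(k+1)/(2(k-1))$.

Let $\Pi$ be the orthogonal projection of $L^2(\RR^n)^n$ onto gradients, and let $\Hcal$ be the space of square integrable gradients of admissible functions. The operator $T=\Pi\chi_D$ is self-adjoint on $\Hcal$, and $0\le T\le1$. Problem \eqref{main} is equivalent to either of the equations
\begin{equation}\label{res}
\na(u-H)=(1-k)\Pi(\chi_D\na u),\qquad (z-T)\na(u-H)=q_H,
\end{equation}
where $z=1/(1-k)$ and $q_H=\Pi(\chi_D\na H)$. The mean of $u-H$ over $\p\Om$ is zero.

The restriction of $\frac12-T$ to the orthogonal complement of $\ker T(1-T)$ is the Neumann--Poincar\'e operator in the energy space. For $n=3$ the full operator is the direct sum over $m$. If $\ep>0$, this complement consists of gradients of single layer potentials, and $\frac12-T$ acts on their densities as the compact operator $\Kcal^*$ of $\p D$; see \cite{KPS,BT}. The spectrum of $T$ in $(0,1)\setminus\{\frac12\}$ then consists of the eigenvalues $1/(1-k)$, $k\in\Lambda_\ep$.

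We use the two lengths
$$
\rho(X):=\sqrt\ep+|X|,\qquad \omega(X):=\rho(X)^2+|x_n| .
$$
Both are Lipschitz on bounded sets. In the gap, $\omega\approx\rho^2$ is comparable to the width. Hence, for a small $c_0>0$, the ball $B_X=B(X,c_0\omega(X))$ meets at most one of $\p D_1$, $\p D_2$, and $\rho$ and $\omega$ vary on it by at most a factor $2$. The transmission problem across one smooth interface is elliptic for every complex $k\ne-1$. After rescaling, its standard local regularity theory \cite{ADN,CS} gives the following statement.

\begin{lem}\label{reg}
An $H^1$ solution of $\na\cdot\gamma\na u=0$ in $B_X$ is smooth up to the interface from each side. At the point $X$,
$$
|u|^2+\omega^2|\na u|^2\ls\frac1{|B_X|}\int_{B_X}|u|^2,\qquad
|\na u|^2+\omega^2|\na^2u|^2\ls\frac1{|B_X|}\int_{B_X}|\na u|^2 .
$$
\end{lem}

Let $B_j=B(Z_j,r_j)$ be the osculating balls, with $Z_1=(r_1+\ep)e_n$ and $Z_2=-r_2e_n$. A map which only moves points vertically would distort a planar gap by $O(\rho)$, which is too much for our purpose. The next lemma does better.

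\begin{lem}\label{straight}
There are $r_0>0$ and, for small $\ep$, a diffeomorphism $\Theta$ of $B(0,4r_0)\subset\Om'$ onto its image which takes $D_j$ to $B_j$ locally, $j=1,2$. It commutes with the rotations if $n=3$. The maps $\Theta^{\pm1}$ are bounded in $C^{1,15/16}$, and $\rho\circ\Theta\approx\rho$, $\omega\circ\Theta\approx\omega$. The matrix $A=(D\Theta\,D\Theta^t/\det D\Theta)\circ\Theta^{-1}$ satisfies
\begin{equation}\label{AI}
|A-\mathrm{Id}|\ls\omega^{15/16}.
\end{equation}
\end{lem}

\begin{proof}
Write $O^*(\rho^j)$ for a function whose derivatives of each order $i\ge0$ are $O(\rho^{j-i}|\ln\rho|^{C_i})$. For functions of $x'$ alone, $\rho$ is evaluated at $(x',0)$. Let $\eta_j$ and $\eta_j^\circ$ be the functions whose graphs are $\p D_j$ and $\p B_j$. We first arrange that
\begin{equation}\label{osc}
\eta_2-\eta_2^\circ=O^*(\rho^3),\qquad(\eta_1-\eta_2)-(\eta_1^\circ-\eta_2^\circ)=O^*(\rho^4).
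\end{equation}
For $n=3$ this holds because the $\eta_j$ are even, and we let $\Theta_1$ be the identity. For $n=2$ write $\eta_1-\eta_2=\ep+c_2x_1^2+c_3x_1^3+O(x_1^4)$, and put
$$
q=\ep+c_2|X|^2,\qquad p=-\frac{c_3}{2c_2^2}(q\ln q+\ep),\qquad
\Theta_1(X)=(x_1+p,\ x_2+x_2\p_1p).
$$
Then $p=O^*(\rho^2)$ is even in $x_2$. The map $\Theta_1$ preserves the line $x_2=0$. On this line $D\Theta_1=(1+\p_1p)\mathrm{Id}$ and $q\,\p_1p+c_3x_1^3=2c_2x_1p$. With $p$ evaluated at $(x_1,0)$, the image graphs $\hat\eta_j$ satisfy
$$
\hat\eta_j(x_1+p)=(1+\p_1p)\eta_j(x_1)+O^*(\rho^5).
$$
Hence
$$
(\hat\eta_1-\hat\eta_2)(x_1+p)=q+c_3x_1^3+q\,\p_1p+O^*(\rho^4)=\ep+c_2(x_1+p)^2+O^*(\rho^4),
$$
and the $\hat\eta_j$ satisfy \eqref{osc}. We rename them $\eta_j$.

In both dimensions let $\Theta=\Theta_2\circ\Theta_1$, where
$$
\Theta_2(X)=\Big(x',\ \eta_2^\circ+(x_n-\eta_2)\frac{\eta_1^\circ-\eta_2^\circ}{\eta_1-\eta_2}\Big).
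$$
By \eqref{osc} the quotient is $1+O^*(\rho^2)$, and $D\Theta_2=\mathrm{Id}+O^*(\rho^2)$ on $x_n=0$. Both maps are $C^1$-close to the identity for small $r_0$ and $\ep$, and both preserve $\rho$ and $\omega$ up to constants. Their second derivatives are bounded by a power of $|\ln|x'||$, so they are bounded in $C^{1,15/16}$. We have proved \eqref{AI} on the image of $\{x_n=0\}$. It follows everywhere from the H\"older bound, because $|x_n|\le\omega$.
\end{proof}

We next diagonalize the interaction of the two balls. Put $p_j(Y)=(|Y-Z_j|^2-r_j^2)/(2r_j)$. For a density $\vp_i$ on $\p B_i$ and $X\in\p B_j$, $j\ne i$, let
$$
\Pcal\vp_i(X)=\frac2{\sigma_n}\int_{\p B_i}\frac{p_j(Y)}{|X-Y|^n}\vp_i(Y)\,d\sigma(Y).
$$
On $\p B_j$ we have $(X-Y)\cdot\nu_X=|X-Y|^2/(2r_j)-p_j(Y)$. So the operator $\Kcal^*$ of $\p B_1\cup\p B_2$ acts on $\vp=(\vp_1,\vp_2)$ by
\begin{equation}\label{KP}
2\Kcal^*\vp(X)=-\Pcal\vp_i(X)+\frac1{\sigma_nr_j}\int_{\p B_1\cup\p B_2}\frac{\vp(Y)\,d\sigma(Y)}{|X-Y|^{n-2}},\qquad X\in\p B_j .
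\end{equation}

Define $\ell>0$ by $\cosh(1/\ell)=(|Z_1-Z_2|^2-r_1^2-r_2^2)/(2r_1r_2)$. Then $\ell=r_*/(2\sqrt\ep)+O(\sqrt\ep)$. Let $\Sp\subset\RR^n$ be the sphere of radius $\ell$, and let $y\in[0,\pi\ell]$ denote the geodesic distance from its north pole. Put
$$
L=\Big(-\Delta_\Sp+\frac{(n-2)^2}{4\ell^2}\Big)^{1/2}.
$$
This operator multiplies spherical harmonics of degree $j$ by $(j+n/2-1)/\ell$. By the Poisson formula, for $\re\zeta>0$ the kernel of $e^{-\zeta L}$ at two points at geodesic distance $t$ is
\begin{equation}\label{poisson}
\frac{2\sinh(\zeta/\ell)}{\sigma_n\ell^{n-1}\big(2\cosh(\zeta/\ell)-2\cos(t/\ell)\big)^{n/2}} .
\end{equation}

\begin{lem}\label{mob}
There are M\"obius maps $X_j:\Sp\to\p B_j$, commuting with the rotations if $n=3$, whose stretch factors $w_j$ satisfy $w_j\approx(\rho\circ X_j)^2\approx(1+y)^{-2}$. Under the substitution $\tilde\vp_j=w_j^{n/2}\vp_j\circ X_j$, the operator $\Pcal$ becomes $e^{-L}$.
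\end{lem}

\begin{proof}
An inversion centered at a fixed point of the composition of the two reflections makes the spheres concentric, with ratio of radii $e^{1/\ell}$. Identify both of them radially with $\Sp$. The two poles far from the gap go to the same point, which we take as the north pole. For $\xi,\xi'\in\Sp$ at distance $t$ and $i\ne j$,
\begin{gather*}
|X_j(\xi)-X_i(\xi')|^2=w_j(\xi)w_i(\xi')\ell^2\big(2\cosh(1/\ell)-2\cos(t/\ell)\big),\\
p_j(X_i(\xi'))=w_i(\xi')\,\ell\sinh(1/\ell),
\end{gather*}
and
\begin{equation}\label{chord}
|X_j(\xi)-X_j(\xi')|^2=w_j(\xi)w_j(\xi')|\xi-\xi'|^2 .
\end{equation}
Indeed, with $|p_j|$ in place of $p_j$, these identities are M\"obius invariant, and they are immediate for concentric spheres. The first two turn the kernel of $\Pcal$ into \eqref{poisson} with $\zeta=1$. The second gives $w_i\approx\rho^2$. Taking $\xi'$ to be the north pole in \eqref{chord} then gives $1+y\approx1/\rho$.
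\end{proof}

\begin{lem}\label{mult}
Let $\beta(y)>0$ be nonincreasing, with $(1+y)^n\beta(y)$ nondecreasing. Suppose that $e^{t/2}F(t)$, $t\ge0$, is the restriction of a Schwartz function on $\RR$. If $|g|\le\beta$ on $\Sp$, then $|F(L)g|\le C\beta$, where $C$ depends only on finitely many seminorms of that Schwartz function.
\end{lem}

\begin{proof}
Let $\zeta=\frac12+i\varsigma$. We have
$$
\cosh\frac\zeta\ell-\cos\frac t\ell=2\sin\frac{t+i\zeta}{2\ell}\,\sin\frac{t-i\zeta}{2\ell}.
$$
Each sine has modulus at least $\ell^{-1}\max(\frac14,\frac t\pi-\frac{|\varsigma|}2)\gs\ell^{-1}(1+t)/(1+|\varsigma|)$. So \eqref{poisson} is $O((1+|\varsigma|)^{n+1}(1+t)^{-n})$. By Fourier inversion, $F(L)$ is an integral of the operators $e^{-\zeta L}$ against a rapidly decreasing function of $\varsigma$. Its kernel is therefore $O((1+t)^{-n})$, and the integral of this bound over $\Sp$ is $O(1)$.

To estimate $F(L)g$ at a point with coordinate $y$, split the integral according to the coordinate $y'$ of the other point. For $y'\ge y/2$ use $\beta(y')\ls\beta(y)$. For $y'<y/2$ use $(1+t)^{-n}\beta(y')\ls(1+y')^{-n}\beta(y)$.
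\end{proof}

\section{Proof of Theorem \ref{first}}

Let $\iota=1$ if $I\subset(-\infty,-1)$ and $\iota=-1$ if $I\subset(-1,0)$. Put
$$
\mu=2\iota\lambda,\qquad\kappa=-\log\mu,\qquad\theta=|\im\kappa| .
$$
Then $\re\kappa$ stays in a compact subset of $(0,\infty)$, and $\theta=\frac12|\arg\tau|\approx\delta$. In both dimensions
$$
\Mcal\approx h^{-(n+2)/2}+\ell^ne^{-\pi\theta\ell}\ls h^{-n}.
$$
We may therefore choose $s=s(k,\ep)$ with
$$
\frac{n+2}2\le s\le n,\qquad\Mcal\approx h^{-s}.
$$
All estimates below are uniform in $s$. We also put $s_0=n/2+1/4$ and $\rho_h=h+|X|$. We prove the following more precise form of Theorem \ref{first}, in which $a$ is the amplitude of the surface wave.

\begin{prop}\label{local}
Let $u$ be an admissible solution in $\Om$, and put
$$
N=\|u\|_{L^2(\Om)},\qquad b=h^{1/2}\|\na u\|_{L^2(B(0,r_0))}.
$$
There is a number $a$, with $0\le a\ls N$, such that in $B(0,r_0)$
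\begin{equation}\label{P1}
|\na u|\ls N\rho_h^{-s_0}+a\rho_h^{-s},\qquad|u|\ls N\rho_h^{1/4-n/2}.
\end{equation}
Moreover,
\begin{equation}\label{P2}
a\ls b+h^{1/4}N,\qquad b\ls a+h^{1/4}N,
\end{equation}
and, with suprema taken in $B(0,r_0)$ and a fixed $c>0$,
\begin{equation}\label{P3}
ah^{-(n+2)/2}\ls\sup_{\rho\ge ch}|\na u|+Nh^{1/4-s},\qquad ah^{-s}\ls\sup|\na u|+Nh^{1/4-s}.
\end{equation}
\end{prop}

We may assume that $N>0$. For the moment let $a\ge0$ be arbitrary, and put
$$
E=N\rho_h^{-s_0}+a\rho_h^{-s},\qquad E_0=\rho_h^{s_0}E,\qquad Q=1+\sup_{B(0,3r_0)}\frac{|\na u|}E .
$$
Since $\ep>0$, $Q$ is finite. Our aim is to show that $Q\ls1$ for the right choice of $a$. Let $\vp^D=\p_\nu u|_+-\p_\nu u|_-$ be the surface charge on $\p D$. The first lemma shows that it controls the field.

\begin{lem}\label{gap}
In $B(0,2r_0)$,
\begin{equation}\label{bulk}
|\na u|\ls QE_0\,\omega^{-7/8}.
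\end{equation}
If $M\ge1$, $|X|\le r_0/2$ and $\rho(X)\le1/(8M)$, then at the point $X$
\begin{equation}\label{charge}
|\na u|\le C_M\sup_{\p D\cap B(X,\rho/8)}|\vp^D|+CQE\,(\rho_h+M^{-1/2}),
\end{equation}
where $C$ does not depend on $M$.
\end{lem}

\begin{proof}
Let $G=B(0,3r_0)\setminus\overline D$. In $B(0,3r_0)$ the equation reads
\begin{equation}\label{thin}
\Delta u=(1-1/k)\,\na\cdot(\chi_G\na u).
\end{equation}
Thus $u$ is the sum of $(1-1/k)\na\cdot\Gamma*(\chi_G\na u)$ and a harmonic function. Since $|G\cap\{\rho\le r\}|\ls r^{n+1}$, we have $\int_GE\ls N+a$. Lemma \ref{reg} on the sphere $|X|=5r_0/2$ and the maximum principle show that the gradient of the harmonic function is $O(Q(N+a))=O(QE\rho_h)$ in $B(0,2r_0)$.

We claim that for $t>0$
\begin{equation}\label{far}
\int_{G\setminus B(X,t)}\frac{E(Y)\,dY}{|X-Y|^n}\ls E(X)\Big(\rho_h(X)+\frac{\rho(X)^2}t\Big).
\end{equation}
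The part of $G$ where $\rho(X)/2\le\rho(Y)\le2\rho(X)$ is a layer of thickness $O(\rho(X)^2)$ on which $E\approx E(X)$. It gives the second term. Elsewhere $|X-Y|\gs\rho(X)+\rho(Y)$. For $\sigma\in\{s_0,s\}\subset(1,n]$, the contribution of $\rho_h^{-\sigma}$ is then bounded by the dyadic sum
$$
\sum_r\frac{r^{n+1}}{(r+h)^{\sigma}(r+\rho)^{n}}\ls\sum_{r\le\rho_h}r\rho_h^{-\sigma}+\sum_{r>\rho_h}r^{1-\sigma}\ls\rho_h^{1-\sigma}.
$$
This proves \eqref{far}. It follows that
\begin{equation}\label{bulk2}
|\na u|\ls QE\,(\rho_h+\rho^2/\omega).
\end{equation}
Indeed, if $B_X$ misses $G$ we take $t=c_0\omega$. Otherwise $\omega\approx\rho^2$ and there is nothing to prove. Since $\omega\ls\rho\le\rho_h$, we get
$$
|\na u|\ls QE\min(1,\rho_h^2/\omega)\le QE\rho_h^{7/4}\omega^{-7/8}.
$$
This gives \eqref{bulk}, because $s_0\le7/4$.

If $\omega\ge M^{1/2}\rho^2$, then \eqref{charge} follows from \eqref{bulk2}. Otherwise let $t=M\rho^2\le\rho/8$, so that $B_X\subset B(X,t/2)$. The set $G$ fills a fraction $O(1/M)$ of $B(X,2t)$. Use the $L^2$ boundedness of $\na^2\Gamma*$ for this part of $G$, and \eqref{far} for the rest. We find that the quadratic mean of $\na u$ over $B(X,t)$ is $O(QE(\rho_h+M^{-1/2}))$.

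In $B(X,t)$, the function $u$ is the sum of a harmonic function and the single layer potential of $\vp^D\chi_{B(X,t)}$. The gradient of the latter has quadratic mean $O(\sup|\vp^D|)$ over $B(X,t)$, hence at most $C_M\sup|\vp^D|$ over $B_X$. The mean value property for the harmonic function and Lemma \ref{reg} now give \eqref{charge}.
\end{proof}

We now pass to the two balls. Let $\chi$ be a radial cutoff function, equal to $1$ on $B(0,r_0)$ and supported in $B(0,3r_0/2)$. Let $\vp=(\vp_1,\vp_2)$ be the density on $\p B_1\cup\p B_2$ of the image under $\Theta$ of the measure $\chi\vp^Dd\sigma$. Thus $|\vp\circ\Theta|\approx\chi|\vp^D|$. On $\Sp$ put
$$
\beta(y)=(1+y)^{-n}\big(N+a\min(1+y,1/h)^{s-s_0}\big)\approx(\rho^nE_0)\circ X_j .
$$
This weight satisfies the hypotheses of Lemma \ref{mult}.

\begin{lem}\label{reduce}
There is an admissible function $v$ on $\Sp$, independent of $a$, whose spectral support for $L$ lies in a fixed compact subset of $(0,\infty)$, such that
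$$
|\tilde\vp_1-v/2|+|\tilde\vp_2+\iota v/2|+|(L^2-\kappa^2)v|\ls Q\beta .
$$
\end{lem}

\begin{proof}
In this proof $u$ and $\chi$ stand for $u\circ\Theta^{-1}$ and $\chi\circ\Theta^{-1}$. Put
$$
U=\chi u,\qquad\mathbf j=\chi A\na u,\qquad F=\na U-\mathbf j,\qquad f_0=A\na u\cdot\na\chi .
$$
Then $\na\cdot\mathbf j=f_0+\vp\,d\sigma$, and $\mathbf j\cdot\nu|_+=k\,\mathbf j\cdot\nu|_-$. As $U$ has compact support,
\begin{equation}\label{rep}
U=U_0+\Scal\vp,\qquad U_0=\Gamma*(\na\cdot F+f_0).
\end{equation}
The normal component $g_0=(\na U_0-F)\cdot\nu$ has no jump. So \eqref{jump} and the transmission condition give $(\lambda-\Kcal^*)\vp=g_0$.

Since $F=\chi(\mathrm{Id}-A)\na u+u\na\chi$, the estimates \eqref{AI} and \eqref{bulk} give
$$
|F|\ls QE_0\omega^{1/16},\qquad|f_0|\ls N .
$$
By Lemmas \ref{reg} and \ref{straight}, the scale invariant H\"older norm of $F$ on each side of the sphere in $B_X$ obeys the same bound as $|F|$. Split $F$ by a cutoff function supported in $B_X$. By the Schauder estimate for potentials, the near part contributes $O(QE_0(X))$ to $g_0(X)$. On the support of the far part $\omega(Y)\ls|X-Y|$, so its contribution is at most a constant times
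$$
Q\int_{B(0,2r_0)}E_0(Y)|X-Y|^{1/16-n}dY\ls QE_0(X).
$$
Here we used that the mean of $E_0$ over any ball centered at $X$ is $O(E_0(X))$, since $0<s-s_0\le n/2-1/4$. Thus $|g_0|\ls QE_0$, and likewise $|U_0|\ls QE_0$. Integrating \eqref{bulk} along the vertical half-line on which $|x_n|$ increases gives
\begin{equation}\label{Ubound}
|U|\ls QE_0 .
\end{equation}

The integral in \eqref{KP} equals $-\int f_0$ if $n=2$ and $4\pi(U_0-U)$ if $n=3$. It is therefore $O(QE_0)$. By Lemma \ref{mob},
$$
2\lambda\tilde\vp_j+e^{-L}\tilde\vp_i=O(Q\beta),\qquad i\neq j .
$$
Hence the functions $\Phi_\pm=\tilde\vp_1\pm\iota\tilde\vp_2$ satisfy $(\mu\pm e^{-L})\Phi_\pm=g_\pm$, with $|g_\pm|\ls Q\beta$.

Fix $\chi_0\in C_c^\infty(0,\infty)$ equal to $1$ near the range of $\re\kappa$, and write
$$
\frac1{\mu+e^{-t}}=\frac1\mu+F_+(t),\qquad
\frac1{\mu-e^{-t}}=\frac1\mu+F_-(t)+\frac{2\kappa\,\chi_0(t)}{\mu(t^2-\kappa^2)} .
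$$
The last term removes the pole at $t=\kappa$. So $F_+$, $F_-$ and $\chi_0$ satisfy the hypothesis of Lemma \ref{mult}, uniformly in $k$. Define
$$
v=\frac{2\kappa}\mu\,\chi_0(L)\,\frac{\mu-e^{-L}}{L^2-\kappa^2}\,\Phi_- ;
$$
the singularity of this multiplier is removable. Then
$$
\Phi_+=(\mu^{-1}+F_+(L))g_+,\quad\Phi_--v=(\mu^{-1}+F_-(L))g_-,\quad(L^2-\kappa^2)v=\frac{2\kappa}\mu\chi_0(L)g_- .
$$
All three functions are $O(Q\beta)$ by Lemma \ref{mult}.
\end{proof}

The equation $(L^2-\kappa^2)v=f$ reduces to an ordinary differential equation. Put $R(y)=\ell\sin(y/\ell)$, and let $W(y)$ be $R^{(n-2)/2}$ times the restriction of $v$ to the parallel with coordinate $y$. For $n=2$ this is a vector in $\mathbb C^2$. For $n=3$ it is a multiple of $e^{im\vartheta}$, which we identify with a number. Form $\hat f$ from $f$ in the same way. Then
\begin{equation}\label{ode}
-W''+VW-\kappa^2W=\hat f,\qquad|\hat f|\ls QR^{(n-2)/2}\beta,
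\end{equation}
where $V=0$ if $n=2$ and $V=(m^2-\frac14)R^{-2}$ if $n=3$. We now choose $a$:
$$
\alpha(y):=|W(y)|+|W'(y)|,\qquad y_*:=(\theta+1/\ell)^{-1}\approx1/h,\qquad a:=\alpha(y_*).
$$
Note that $y_*\le\ell$, and that $e^{-\theta t}\approx e^{-t/y_*}$ for $0\le t\le\pi\ell$. We write $E_h=N+ah^{s_0-s}$.

\begin{lem}\label{wave}
With this choice of $a$,
$$
|\vp|\ls a\rho_h^{-s}+Q\rho_h^{1/4}E,\qquad h^{1/2}\|v\|_{L^2(\Sp)}\ls a+Qh^{1/4}(N+a).
$$
\end{lem}

\begin{proof}
On the two polar caps of a small fixed radius $c_1$, the maximum principle for $\Delta_\Sp$ bounds $\sup|v|$ by the boundary values and $\sup|f|$. On $[c_1,\pi\ell-c_1]$ we have $\int|V|\ls1$, and Gronwall's inequality gives
\begin{equation}\label{gron}
\alpha(y)\ls e^{\theta|y-y'|}\alpha(y')+\Big|\int_{y'}^ye^{\theta|y-t|}|\hat f(t)|\,dt\Big| .
\end{equation}

First let $c_1\le y\le y_*$. Since $s-s_0\le n/2-1/4$, we obtain from \eqref{gron}
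\begin{equation}\label{outer}
\alpha(y)\ls a+Q(1+y)^{n/2}\beta(y),\qquad a\ls\alpha(y)+Q(1+y)^{n/2}\beta(y),
\end{equation}
where
\begin{equation}\label{tail}
(1+y)^{n/2}\beta(y)\le(N+a)(1+y)^{-1/4}.
\end{equation}
For $y\le y_*$ we have $\rho_h\approx\rho$. So Lemma \ref{reduce} gives $|\vp|\ls a\rho^{-(n+2)/2}+Q\rho^{s_0-1}E$, which implies the first assertion in this region. By \eqref{outer} and \eqref{tail}, the $L^2$ norm of $v$ over this region is also as asserted.

For $y_*\le y\le\pi\ell$ put
$$
\alpha_1(y)=QE_hh^{-1}y^{-n}\big(R(y)+1/h\big)^{(n-2)/2},\qquad\bar\alpha(y)=ae^{-\theta y}+\alpha_1(y).
$$
Since $\alpha_1(t)\ls(1+|y-t|/y_*)^{n+1}\alpha_1(y)$, we have
\begin{equation}\label{maj}
e^{-\theta|y-t|}\bar\alpha(t)\ls\bar\alpha(y),\qquad\int_{y_*}^{\pi\ell}e^{-\theta|y-t|}|\hat f(t)|\,dt\ls\alpha_1(y).
\end{equation}
We claim that $\alpha\ls\bar\alpha$. Only $\kappa^2$ occurs in \eqref{ode}, so we may change the sign of $\kappa$ and assume that $\im\kappa=\theta$. The functions $W_\pm=W'\pm i\kappa W$ satisfy
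\begin{equation}\label{sys}
W_\pm'=\pm i\kappa W_\pm+VW-\hat f,\qquad|W_+|+|W_-|\approx\alpha .
\end{equation}

Let $y_0=\pi\ell-M$, with $M$ large, and let $f_*$ be the supremum of $|f|$ on the cap $\{y\ge y_0\}$. On this cap $|v|\le C_M(\alpha(y_0)+f_*)$, by the first paragraph of the proof. Green's formula on the cap therefore gives, at $y_0$,
$$
|\im(W'\cdot\overline W)|\le C_M(\theta\alpha^2+f_*\alpha+f_*^2).
$$
On the other hand, $|W_+|^2-|W_-|^2=4\re\kappa\,\im(W'\cdot\overline W)+O(\theta\alpha^2)$, and $f_*\ls h\,\alpha_1(y_0)$. If $h$ is small in terms of $M$, it follows that
$$
|W_-(y_0)|\le2|W_+(y_0)|+\alpha_1(y_0).
$$
Now integrate \eqref{sys} forward from $y_*$ for $W_+$, and backward from $y_0$ for $W_-$. In both cases the propagator has modulus $e^{-\theta|y-t|}$. By \eqref{maj},
$$
\sup_{[y_*,y_0]}\frac\alpha{\bar\alpha}\le C+C\Big(\int_{y_*}^{y_0}|V|\Big)\sup_{[y_*,y_0]}\frac\alpha{\bar\alpha},
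$$
with $C$ independent of $M$. The integral is $O(h+1/M)$. We fix $M$ so large that the last term can be absorbed, which proves the claim on $[y_*,y_0]$. With the estimate on the cap, we obtain
$$
|v|\ls(1+R)^{-(n-2)/2}\,\bar\alpha,\qquad y_*\le y\le\pi\ell .
$$

Since $\int\bar\alpha^2\ls a^2/h+Q^2E_h^2h^{n-1}$ and $E_hh^{n/2}\le(N+a)h^{1/4}$, the $L^2$ estimate is proved. For $y\ge y_*$ we have $\rho_h\approx h$, and Lemma \ref{reduce} gives
$$
|\vp|\ls a\,y^n(1+R)^{-(n-2)/2}e^{-\theta y}+QE_hh^{-n/2}.
$$
The last term is comparable to $Q\rho_h^{1/4}E$. If $n=2$ or $y\le\pi\ell/2$, the factor multiplying $a$ is $O(y^{(n+2)/2}e^{-y/y_*})=O(h^{-(n+2)/2})$. Otherwise it is comparable to $\ell^3(1+\pi\ell-y)^{-1/2}e^{-\theta y}$. This function is logarithmically convex, so it is largest at an endpoint of $[\pi\ell/2,\pi\ell]$. It is thus $O(h^{-5/2}+\ell^3e^{-\pi\theta\ell})=O(h^{-s})$.
\end{proof}

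\begin{proof}[Proof of Proposition \ref{local}]
By \eqref{charge} and Lemma \ref{wave}, near the origin
$$
|\na u|/E\le C_M(1+Q\rho_h^{1/4})+CQ(\rho_h+M^{-1/2}).
$$
Choose $M$ large, and then $r>0$ small, so that the right-hand side is at most $C_M+Q/2$ when $|X|\le r$ and $h\le r$. For $r\le|X|\le3r_0$, Lemma \ref{reg} gives $|\na u|\ls N\ls E$. Hence $Q\le C+Q/2$, that is, $Q\ls1$.

For $2\le y\le\pi\ell-2$, equation \eqref{ode} and Lemma \ref{reduce} give
\begin{equation}\label{obs}
\alpha(y)^2\ls\int_{y-1}^{y+1}\big(|W|^2+|\hat f|^2\big)\ls\int_{\{|y'-y|\le1\}}|\tilde\vp_1|^2\,d\sigma+R(y)^{n-2}\beta(y)^2 .
\end{equation}
For fixed $y$, the last integral is at most $C_yN^2$ by Lemma \ref{reg}. So \eqref{outer} and \eqref{tail} give $a\le C_yN+Cy^{-1/4}(N+a)$. Fixing $y$ large, we obtain $a\ls N$. Together with \eqref{Ubound}, this proves \eqref{P1}.

Next, \eqref{outer} and \eqref{tail} give $a\ls\alpha(y)+h^{1/4}N$ for $y_*/2\le y\le y_*$. Square this, integrate in $y$, and use \eqref{obs} and Lemma \ref{reg}. We get
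$$
a^2\ls h\int_{\p D\cap\{\rho\approx h\}}\omega|\vp^D|^2\,d\sigma+h^{1/2}N^2\ls b^2+h^{1/2}N^2 ,
$$
which is the first part of \eqref{P2}.

For the second part, let first $n=2$. Then $s=2$, and $\int_G|\na u|^2\ls\int_GE^2\ls N^2+a^2/h$. The claim follows from \eqref{thin}. Now let $n=3$ and use \eqref{rep}. We have $\|\na U_0\|_{L^2}\ls\|F\|_{L^2}+N\ls N$. By Lemma \ref{reduce}, each $\vp_j$ is the sum of two densities. The first is $O(N\rho^{-5/4})$, hence $O(N)$ in $L^{4/3}(\p B_j)\subset H^{-1/2}(\p B_j)$, and its potential has energy $O(N^2)$. The second corresponds to $\pm v/2$. By \eqref{chord}, the energy of its potential is
$$
\frac14\iint_{\Sp\times\Sp}\frac{v(\xi)\overline{v(\xi')}}{4\pi|\xi-\xi'|}\,d\sigma\,d\sigma=\frac14\big\langle(2L)^{-1}v,v\big\rangle\ls\|v\|^2_{L^2(\Sp)} .
$$
Lemma \ref{wave} now completes the proof of \eqref{P2}.

The first part of \eqref{P3} follows from \eqref{obs} at $y=y_*$. Finally, apply \eqref{gron} with $y=y_*$ and $y'=\pi\ell-2$, and use \eqref{maj} and \eqref{obs} at $\pi\ell-2$. This gives
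$$
a\,\ell^ne^{-\pi\theta\ell}\ls\sup|\na u|+E_hh^{-n/2}\ls\sup|\na u|+Nh^{1/4-s}.
$$
Adding the first part of \eqref{P3}, we obtain the second.
\end{proof}

For $\ep>0$, Theorem \ref{first} follows from \eqref{P1} and Lemma \ref{reg}. Let $\ep=0$ and $\delta>0$. After multiplication by a unimodular constant the equation is coercive. So the solutions for $\ep>0$ with the same Dirichlet data on $\p\Om$ exist, are admissible, and converge to $u$ in $H^1(\Om)$ as $\ep\to0$. The estimate passes to the limit. \qed

\section{Proofs of Theorems \ref{second} and \ref{third}}

Let $I'\subset(-\infty,0)\setminus\{-1\}$ be a compact interval containing $I$ in its interior. We use Proposition \ref{local}, and its notation $N$ and $b$, for $\re k\in I'$. In this section $\|\cdot\|$ is the norm of $L^2(\RR^n)$. We first show that the resonances are $O(\sqrt\ep)$ apart.

\begin{lem}\label{dense}
If $k\in I'$, then $\dist(k,\Lambda_\ep)\ls\sqrt\ep$.
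\end{lem}

\begin{proof}
Here $\kappa>0$. Let $r=x_1$ if $n=2$ and $r=|x'|$ if $n=3$. Let $\eta_j(r)$ describe $\p D_j$ near the origin, and put
$$
t=\frac{x_n-\eta_2}{\eta_1-\eta_2},\qquad\phi(r)=\int_0^r\frac{dr'}{\eta_1-\eta_2},\qquad P(t)=e^{-\kappa|t|}-\iota e^{-\kappa|t-1|}.
$$
Then $P''=\kappa^2P$ for $t\ne0,1$. The relation $2\lambda=\iota e^{-\kappa}$ says exactly that $\gamma P'$ is continuous. Let $\zeta=\zeta_0(r/\sqrt\ep,x_n/\sqrt\ep)$, where $\zeta_0\in C_c^\infty((1,2)\times(-1,1))$ and $\zeta_0(3/2,0)=1$. Define
$$
\psi=\zeta e^{i\kappa\phi}P(t),\qquad
\mathbf j=r^{2-n}(-\p_n,\p_r)\Big(r^{n-2}\zeta e^{i\kappa\phi}\frac{\gamma P'(t)}{i\kappa}\Big).
$$
The two components of $\mathbf j$ are in the directions of $r$ and $x_n$. If $n=3$, multiply both $\psi$ and $\mathbf j$ by $e^{im\vartheta}$. The field $\mathbf j$ is divergence free, so $\Pi\mathbf j=0$.

On the support of $\zeta$ we have $\phi'=\p_nt\approx1/\ep$, whereas $\p_rt$, $\na\zeta$ and $1/r$ are $O((1+|t|)/\sqrt\ep)$. The terms of order $1/\ep$ in $\gamma\na\psi$ and in $\mathbf j$ coincide, and $P$ decays exponentially. Hence
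$$
\|(1+(k-1)T)\na\psi\|\le\|\gamma\na\psi-\mathbf j\|\ls\sqrt\ep\,\|\na\psi\| .
$$
The lemma follows because $T$ is self-adjoint.
\end{proof}

\begin{lem}\label{compact}
Let $u_j$ solve \eqref{main} with data $\ep_j>0$, $k_j$, $H^{(j)}$, where $\re k_j\in I'$. Suppose that $\ep_j\to0$, $k_j\to k\in I'$, $H^{(j)}\to0$ in $C^1(\overline\Om)$, and $\|u_j\|_{L^2(\Om)}=1$. Then a subsequence of $u_j-H^{(j)}$ converges in $L^2(\Om)$ and in $H^1_{loc}(\RR^n\setminus\{0\})$. Its limit $\psi=O(|X|^{1-n})$ does not vanish identically outside $\Om'$.

If in addition $b_j\to0$, then $\psi$ solves \eqref{main} with $\ep=0$ and $H=0$, and $\|\na\psi\|\ls1$.
\end{lem}

\begin{proof}
Convergence away from the origin follows from Lemma \ref{reg}, since $u_j-H^{(j)}$ is harmonic outside the inclusions and decays at infinity. By \eqref{P1}, $|u_j|\ls|X|^{1/4-n/2}$ near the origin. So the convergence holds in $L^2(\Om)$, and $\psi\ne0$. If $\psi$ vanished outside $\Om'$, it would vanish in the connected exterior of the inclusions. Its interior Cauchy data would then vanish on $\p D\setminus\{0\}$, and $\psi$ would be zero.

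If $b_j\to0$, then \eqref{P1} and \eqref{P2} give $|\na\psi|\ls|X|^{-s_0}$ near the origin. Since $2s_0<n+1$, it follows that $\int_G|\na\psi|^2\ls1$. By \eqref{P1} we also have $\int_{G\cap B(0,r)}|\na u_j|\ls r+\sqrt{\ep_j}$. So \eqref{thin} passes to the limit in a full neighborhood of the origin. It shows that $\psi$ is an $H^1$ solution there, with $H^1$ norm $O(1)$.
\end{proof}

The next lemma says that every resonance is excited by a polynomial of bounded degree.

\begin{lem}\label{couple}
There are admissible harmonic polynomials $H_1,\dots,H_J$ with the following property. If $\ep$ is small, $k\in\Lambda_\ep\cap I'$, and $\psi$ solves \eqref{main} with $H=0$, then
$$
\sum_{i=1}^J|\langle q_{H_i},\na\psi\rangle|^2\gs\sqrt\ep\,\|\na\psi\|^2 .
$$
\end{lem}

\begin{proof}
Proposition \ref{local} gives $b\ls N$, and hence $\sqrt\ep\|\na\psi\|^2\ls\|\psi\|_{L^2(\Om)}^2$. It thus suffices to bound the sum from below when $\|\psi\|_{L^2(\Om)}=1$. By Green's formula,
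$$
\langle q_H,\na\psi\rangle=\int_D\na H\cdot\na\overline\psi=\frac1{k-1}\int_{\p\Om'}\big(H\,\p_\nu\overline\psi-\overline\psi\,\p_\nu H\big)d\sigma .
$$
Let $H_1,H_2,\dots$ be homogeneous polynomials which form a basis of the admissible harmonic polynomials vanishing at $0$. If the assertion failed for every $J$, there would be normalized eigenfunctions $\psi_j$, with $\ep_j\to0$, for which each of these integrals tends to zero. All coefficients in the multipole expansion of their limit would vanish. This contradicts Lemma \ref{compact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
Let first $\ep>0$. Lemma \ref{dense} gives $d\ls h$. It also shows that the distance from $z$ to the spectrum of $T$ is comparable to $d$, so \eqref{main} has a unique solution. Normalize $H$ by $H(0)=0$ and $\|\na H\|_{L^\infty(\Om)}=1$. Since $I\cap\Lambda_0=\emptyset$, we have for small $h$
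\begin{equation}\label{Nb}
N\ls b+1 .
\end{equation}
Otherwise we could apply Lemma \ref{compact} to a sequence of functions $u/N$, and obtain a point of $I\cap\Lambda_0$.

Suppose that $\delta\ge\sqrt\ep$, so that $d\approx h\approx\delta$. We have
$$
\im k\int_D|\na u|^2=\im\int_{\p\Om'}\overline u\,\p_\nu u\,d\sigma .
$$
Write $u=H+(u-H)$ on the right. The two integrals which are quadratic in $H$ and in $u-H$ are real, and the mixed ones are $O(N+1)$. By \eqref{res} and \eqref{Nb},
$$
h\|\na(u-H)\|^2\ls\delta\int_D|\na u|^2\ls N+1\ls h^{1/2}\|\na(u-H)\|+1 .
$$
Hence all these quantities are $O(1)$.

If $\delta<\sqrt\ep$, let $z'$ correspond to $k'=\re k+i\sqrt\ep$. By the spectral theorem, the operator $(z'-T)(z-T)^{-1}$ has norm $O(h/d)$. We apply the previous case to $k'$ and use \eqref{res} and \eqref{Nb}. In all cases we obtain
\begin{equation}\label{upper}
h^{1/2}\|\na(u-H)\|+N\ls h/d .
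\end{equation}
Part (ii) now follows from Theorem \ref{first}.

Let $u_i$ be the solution with $H=H_i$. By the spectral theorem and Lemma \ref{couple},
\begin{equation}\label{lower}
\sum_{i=1}^J\|\na(u_i-H_i)\|^2\gs\sum_{k'\in\Lambda_\ep\cap I'}\frac{\sqrt\ep}{|k-k'|^2}\gs\frac h{d^2}.
\end{equation}
For the last inequality, the nearest resonance suffices if $\delta\le C\sqrt\ep$. If $\delta>C\sqrt\ep$ with $C$ large, Lemma \ref{dense} provides at least $c\,\delta/\sqrt\ep$ resonances within distance $\delta$ of $\re k$. Comparing the first inequality in \eqref{lower} with \eqref{upper} at $\delta=\sqrt\ep$ gives the counting bound in (iii).

Choose $u=u_i$ with $h^{1/2}\|\na(u_i-H_i)\|\gs h/d$. By Lemma \ref{reg}, this quantity differs from $b$ by $O(h^{1/2}(N+1))$. Since $N\ls h/d$, we get $b\gs h/d$, and then $a\gs h/d$ by \eqref{P2}. Part (i) follows from the second inequality in \eqref{P3}.

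Finally, fix $\delta>0$ and let $\ep\to0$. The operators $T$ converge strongly, so $\na(u-H)$ converges in $L^2$ to the corresponding field for $\ep=0$. Moreover $h,d\to\delta$ and $\Mcal\to\delta^{-(n+2)/2}$. Thus (ii), \eqref{upper} and the bound of the left-hand side of \eqref{lower} by $c\,h/d^2$ hold for $\ep=0$. For (i) we use the first inequality in \eqref{P3}. It locates the large field at distance at least $c\delta/2$ from the origin. There the gradients are piecewise Lipschitz uniformly in $\ep$, by Lemma \ref{reg}, so the lower bound also passes to the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{third}]
Now $\ep=0$. We first show that the closed span of the fields $q_H$ contains the orthogonal complement of $\ker T(1-T)$. Let $\na\psi\in\Hcal$ be orthogonal to all $q_H$. Then the potential $\na\cdot\Gamma*(\chi_D\na\psi)$ vanishes near infinity, and hence outside $\overline D$. Its gradient $T\na\psi$ is thus supported in $\overline D$, and $T^2\na\psi=T\na\psi$, as required.

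Let $k_0\in\Lambda_0\cap I$ and $z_0=1/(1-k_0)$. Let $\na\psi\neq0$ be the projection of some $q_H$ onto the corresponding eigenspace. As $k=k_0+i\delta\to k_0$, the spectral theorem gives $(z-z_0)\na(u-H)\to\na\psi$ in $L^2$. For fixed $\delta$ the solution is continuous in $\ep$ at $\ep=0$. So $\psi$ is the limit in $H^1(\Om)$ of solutions with $\ep_j>0$, $(\ep_j,k_j)\to(0,k_0)$, and applied potentials $(z_j-z_0)H\to0$. Their energies are bounded, so $b_j\to0$. Lemma \ref{compact} gives
$$
\|\na\psi\|\ls\|\psi\|_{L^2(\Om)} .
$$
By the first paragraph, such a $\psi$ exists for every $k_0\in\Lambda_0\cap I$. If this set were infinite, we would obtain an orthonormal sequence $\na\psi_j$ satisfying the last inequality. But then $\psi_j\to0$ in $L^2(\Om)$ by Rellich's theorem. This contradiction proves (i).

Part (ii) follows from \eqref{upper}, \eqref{lower} and the first equation in \eqref{res}.

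For (iii), note that $|\im z|\,\|\na(u-H)\|^2$ is, up to the factor $\pi$, the Poisson integral of the spectral measure of $q_H$. Let $I\cap\Lambda_0=\emptyset$. By \eqref{upper}, this measure is absolutely continuous on the interior of the interval $z(I)$, for every $H$. By \eqref{lower}, the sum of the densities for $H_1,\dots,H_J$ is bounded below there. By (i), such intervals cover $[0,1]$ up to a countable set. Together with the first paragraph, this shows that $T$ has absolutely continuous spectrum $[0,1]$ and no singular continuous spectrum. For $n=3$ we take the direct sum over $m$.
\end{proof}

\end{document}
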